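\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{leftmargin=*, itemsep={2pt}}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
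\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cUv}{\mathcal{U}^{\vee}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Stability conditions for GM varieties via K3 sections]{Stability conditions on Kuznetsov components of Gushel--Mukai varieties via K3 sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Perry, Pertusi, and Zhao showed that the Kuznetsov component of every Gushel--Mukai variety carries a Bridgeland stability condition. We give a short proof, uniform in the dimension, in which the heart and the central charge are pulled back from a K3 linear section. It uses no conic fibrations, Clifford algebras, tilt stability on threefolds, or homological projective duality.
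\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

This paper constructs stability conditions on the Kuznetsov components of all Gushel--Mukai varieties by restricting objects to a K3 surface.

\subsection{Background on Gushel--Mukai varieties}
The ground field $k$ is algebraically closed of characteristic $0$. Let $\Cone(\Gr(2,5)) \subset \bP^{10}$ be the cone over the Grassmannian in its Pl\"ucker embedding.

\begin{definition}
\label{definition-GM}
Let $2 \leq n \leq 6$, and let $Q$ be a quadric hypersurface in a linear subspace $\bP^{n+4} \subset \bP^{10}$. If $X = \Cone(\Gr(2,5)) \cap Q$ is smooth of dimension $n$, it is called a \emph{Gushel--Mukai (GM) variety}.
\end{definition}

Such an $X$ misses the vertex of the cone, so it maps to $\Gr(2,5)$. Write $\cU$ for the pullback of the tautological subbundle. If $n \geq 3$, the bundles
\begin{equation}
\label{collection}
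\cO, \ \cUv, \ \cO(1), \ \cUv(1), \ \dots, \ \cO(n-3), \ \cUv(n-3)
\end{equation}
form an exceptional collection \cite[Proposition 2.3]{KP-GM}, and the \emph{Kuznetsov component} $\Ku(X) \subset \Db(X)$ is its right orthogonal. If $n = 2$, then $X$ is a K3 surface of degree $10$ and $\Ku(X) = \Db(X)$. The following theorem is due to Perry, Pertusi, and Zhao.

\begin{theorem}[{\cite[Theorem 1.2]{PPZ}}]
\label{main-theorem}
For every GM variety $X$, there is a Bridgeland stability condition on $\Ku(X)$.
\end{theorem}

Their proof depends on the dimension. Surfaces are covered by \cite{bridgeland-K3}, and threefolds by the method of \cite{BLMS}, which induces stability conditions from tilt stability. For a general fourfold, they use a conic fibration to embed $\Ku(X)$ in a category of Clifford modules on a quadric threefold, prove a Bogomolov inequality for these modules, and then apply \cite{BLMS}. The remaining fourfolds, and all fivefolds and sixfolds, are reduced to these cases by the duality theorem of \cite{KP-cones}, which rests on quadratic homological projective duality.

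\subsection{Results}
Let $(S,H)$ be a polarized K3 surface of degree $10$. Set $\deg E = c_1(E) \cdot H$, and define the slope of a sheaf as $\deg/\rk$. Let $\cA_S \subset \Db(S)$ be the tilt of $\Coh(S)$ at slope $-4$ (see Section~\ref{section-heart-statement}), and let
\begin{equation}
\label{Z}
Z(E) = -\ch_2(E) + \sqrt{-1} \, (\deg E + 4 \rk E).
\end{equation}
We deduce Theorem~\ref{main-theorem} from the following explicit statement.

\begin{theorem}
\label{theorem-explicit}
Let $X$ be a GM variety of dimension $n \geq 3$, and let $S \subset X$ be a general linear section of dimension $2$. Then
\begin{equation*}
\cA_X = \{ \, E \in \Ku(X) \mid E|_S \in \cA_S \, \} \quad \text{and} \quad Z_X(E) = Z(E|_S)
\end{equation*}
are the heart and the central charge of a Bridgeland stability condition on $\Ku(X)$.
\end{theorem}

The proof is an induction along a flag of hyperplane sections $S = X_2 \subset \dots \subset X_n = X$. Each category $\Ku(X_m)$ has a rotation functor $\tau$. For a hyperplane section $j \colon Y \to X$, the restriction $j^* \colon \Ku(X) \to \Ku(Y)$ has a left adjoint $G$, and $j^*G(F)$ is an extension of $\tau(F)$ by $F$. Because of this, a t-structure on $\Ku(Y)$ for which $\tau$ is right t-exact pulls back to a t-structure on $\Ku(X)$ with the same property. To start the induction, we show that $\tau$ is right t-exact for $\cA_S$. Serre duality proves this up to a shift by one, and the identities $\tau^2(E) \cong E$ and $Z \circ \tau = Z$ remove the shift.

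Apart from textbook material and the collection~\eqref{collection} that defines $\Ku(X)$, the proof uses three results: Orlov's full exceptional collection on the quintic del Pezzo threefold, the invertibility of spherical twists, and Bridgeland's criterion for the Harder--Narasimhan property. The only inequalities needed for Chern classes are the Hodge index theorem on $S$ and Mukai's bound $\chi(F,F) \leq 2$ for a stable sheaf $F$ on $S$.

Over $\bC$, the stability conditions of \cite{PPZ} on fourfolds and sixfolds have the support property for the whole numerical Grothendieck group. Proposition~\ref{proposition-full} shows that ours do too. We do not treat the applications to moduli spaces given in \cite{PPZ}.

\subsection{Related work}
Later results give a second route to Theorem~\ref{main-theorem}. The stability conditions of \cite{BLMS} for a GM threefold are Serre invariant \cite{PR}. They therefore pass to a $\bZ/2$-equivariant category, which for an ordinary threefold is the Kuznetsov component of a special fourfold \cite{KP-cyclic, BP, PPZ-Enriques}. This avoids Clifford modules, but it needs \cite{BLMS}, \cite{PR}, and the duality theorem. None of these is used below.

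The closest work to ours is that of Feyzbakhsh, Guo, Liu, and Zhang \cite{FGLZ}. For $n \geq 4$ they use the adjunction and the triangle of Proposition~\ref{proposition-hyperplane} to show, under genericity assumptions, that $j^*$ preserves semistability for the stability conditions already known. We use the same structure, continued down to the surface, to construct the stability conditions.

The principle behind the induction step, that a t-structure can be pulled back along a functor when the associated monad is right t-exact, is due to Polishchuk \cite[Theorem 2.1.2]{polishchuk}; see also \cite{MMS}. It is central to Li's construction of stability conditions on $\Db(X)$ for every smooth complex projective $X$ \cite{Li}. We prove the case we need directly, without unbounded complexes. Wu \cite{Wu} and Aravena, Liu, and Tevelev \cite{ALT} have recently transferred stability conditions compatible with rotation along hyperplane sections of hypersurfaces. They move in the opposite direction, down from a Fermat hypersurface of large dimension.

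The pair $(\cA_S, Z)$ is, up to a shear of the central charge, the one that Bridgeland \cite{bridgeland-K3} attaches to the class $\frac{1}{5}(-2+\sqrt{-1})H$, and Section~\ref{section-charge} follows his arguments. Its invariance under $\tau$ is the analog in degree $10$ of Toda's Gepner point for quartic surfaces \cite{toda}. The existence of an invariant stability condition on $S$ also follows from the equivariant route above, applied to a special threefold. Rotation functors and their periodicity come from \cite{kuznetsov-CY, KP-cyclic}. The last step of Section~\ref{section-invariance} is a variant of a known argument comparing nearby hearts with the same central charge; cf.\ \cite[Lemma 6.4]{bridgeland} and \cite{BMS, FLZ}.

\subsection{Organization of the paper}
Section~\ref{section-sections} compares the rotation functors of a variety and of a divisor in it. Section~\ref{section-heart} treats the K3 surface. Section~\ref{section-stability} carries out the induction, proves Theorems~\ref{theorem-explicit} and~\ref{main-theorem}, and ends with the full support property.

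\subsection{Notation and conventions}
Pullbacks, pushforwards, and restrictions are derived. We put $\Hom^{\bullet}(E,F) = \bigoplus_m \Hom(E,F[m])[-m]$, and say that $F$ is right orthogonal to $E$ if this vanishes. The cohomology sheaves of $E$ are $\cH^m(E)$, and its cohomology objects for a heart $\cA$ are $\cH^m_{\cA}(E)$. The Grothendieck group of a category $\cD$ is $\rK(\cD)$. On any variety mapping to $\Gr(2,5)$ we write $H$ for the class of $\cO(1)$, and set
\begin{equation*}
\cB = \{ \cO, \cUv \}.
\end{equation*}
Note that $\cUv(-1) \cong \cU$.

\section{Linear sections and Kuznetsov components}
\label{section-sections}

In this section we define the rotation functor and prove one lemma about its restriction to a divisor. We apply the lemma first to a hyperplane section of a GM variety, and then to a K3 surface in the quintic del Pezzo threefold.

\subsection{The rotation functor}
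\label{section-rotation}
Let $X$ be any smooth projective variety with a morphism to $\Gr(2,5)$. For a vector bundle $W$ on $X$, let $\rT_W$ be the Fourier--Mukai functor with kernel $\Cone(W^{\vee} \boxtimes W \to \cO_{\Delta})$. There is an exact triangle
\begin{equation}
\label{twist}
\Hom^{\bullet}(W,E) \otimes W \to E \to \rT_W(E)
\end{equation}
whose first map is evaluation. We define
\begin{equation*}
\rT = \rT_{\cO} \circ \rT_{\cUv} \quad \text{and} \quad \tau_X(E) = \rT(E(1))[-1],
\end{equation*}
and call $\tau_X$ the \emph{rotation functor}. When $(\cO, \cUv)$ is an exceptional pair, $\rT$ is the left mutation through $\langle \cB \rangle$. In that case $\rT(E)$ is right orthogonal to $\cB$, the cone of $E \to \rT(E)$ lies in $\langle \cB \rangle$, and $\rT$ vanishes on $\langle \cB \rangle$.

Let $j \colon Y \to X$ be the inclusion of a smooth divisor in $|dH|$, and assume that
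\begin{equation}
\label{assumption}
\Hom^{\bullet}_X(\cO, \cUv(-d)) = 0.
\end{equation}
Let $E \in \Db(X)$ and $F \in \Db(Y)$. For a vector bundle $V$ on $X$, call a morphism $u \colon j^*E \to F$ a \emph{$V$-isomorphism} if the map
\begin{equation*}
\Hom^{\bullet}_X(V,E) \to \Hom^{\bullet}_Y(j^*V,F), \qquad f \mapsto u \circ j^*f,
\end{equation*}
is bijective.

\begin{lemma}
\label{lemma-compare}
Suppose $u \colon j^*E \to F$ is a $W$-isomorphism for both $W \in \cB$. Then there is a morphism $u' \colon j^*\rT(E) \to \rT(F)$ such that:
\begin{enumerate}
\item \label{compare-cone} $\Cone(u') \cong \Cone(u)$.
\item \label{compare-V} If $u$ is a $V$-isomorphism and $\Hom^{\bullet}_X(V, W(-d)) = 0$ for both $W \in \cB$, then $u'$ is a $V$-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider a single bundle $W$ for which $u$ is a $W$-isomorphism. The composition
\begin{equation*}
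\Hom^{\bullet}_X(W,E) \otimes j^*W \to j^*E \xrightarrow{\, u \,} F
\end{equation*}
is then identified with the evaluation map of $F$. The octahedral axiom gives a morphism $u_W \colon j^*\rT_W(E) \to \rT_{j^*W}(F)$ with $\Cone(u_W) \cong \Cone(u)$, such that $(\mathrm{id}, u, u_W)$ is a morphism from the pullback of the triangle~\eqref{twist} for $E$ to the triangle~\eqref{twist} for $F$.

Suppose that $u$ is a $V$-isomorphism and $\Hom^{\bullet}_X(V,W(-d)) = 0$. The vanishing says that restriction $\Hom^{\bullet}_X(V,W) \to \Hom^{\bullet}_Y(j^*V,j^*W)$ is bijective. By the five lemma, $u_W$ is a $V$-isomorphism.

Apply this with $W = \cUv$. By~\eqref{assumption}, the morphism $u_{\cUv}$ is still an $\cO$-isomorphism, so we can take $u' = (u_{\cUv})_{\cO}$.
\end{proof}

For any $F \in \Db(Y)$, the lemma applies to the counit
\begin{equation}
\label{counit}
\epsilon \colon j^*j_*F(1) \to F(1), \qquad \Cone(\epsilon) \cong F(1-d)[2].
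\end{equation}
Indeed, $\epsilon$ is a $V$-isomorphism for every $V$, by adjunction. Its cone is computed in \cite[Corollary 11.4]{huybrechts}.

\subsection{Hyperplane sections}
A smooth hyperplane section of a GM variety of dimension at least $3$ is again a GM variety. The two Kuznetsov components are related as follows.

\begin{proposition}
\label{proposition-hyperplane}
Let $X$ be a GM variety of dimension $n \geq 3$, let $j \colon Y \to X$ be a smooth hyperplane section, and put $G = \tau_X \circ j_*$.
\begin{enumerate}
\item \label{hyp-preserve} We have $j^*\Ku(X) \subset \Ku(Y)$, $\tau_X(\Ku(X)) \subset \Ku(X)$, and $G(\Ku(Y)) \subset \Ku(X)$.
\item \label{hyp-adjoint} The functor $G \colon \Ku(Y) \to \Ku(X)$ is left adjoint to $j^* \colon \Ku(X) \to \Ku(Y)$.
\item \label{hyp-commute} For $E \in \Ku(X)$ there is an isomorphism $j^*\tau_X(E) \cong \tau_Y(j^*E)$.
\item \label{hyp-triangle} For $F \in \Ku(Y)$ there is an exact triangle $F \to j^*G(F) \to \tau_Y(F)$.
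\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $W$ ranges over $\cB$. For $E \in \Ku(X)$, the triangle
\begin{equation}
\label{restriction}
E(-1) \to E \to j_*j^*E
\end{equation}
shows that $j^*E$ is right orthogonal to $W(m)$ for $0 \leq m \leq n-4$. Thus $j^*E \in \Ku(Y)$.

Now let $P$ be an object of $\Ku(X)$ or of $j_*\Ku(Y)$. Then $P(1)$ is right orthogonal to $W(m)$ for $1 \leq m \leq n-3$. So is $\langle \cB \rangle$, by~\eqref{collection}, and hence so is $\rT(P(1))$. Since $\rT(P(1))$ is also right orthogonal to $\cB$, it lies in $\Ku(X)$. This proves~\eqref{hyp-preserve}.

An object $E \in \Ku(X)$ is right orthogonal to $\cB$, and $j^!E \cong j^*E(1)[-1]$. So there are natural isomorphisms
\begin{equation*}
\Hom(G(F),E) \cong \Hom(j_*F(1)[-1], E) \cong \Hom(F, j^*E),
\end{equation*}
which proves~\eqref{hyp-adjoint}.

Condition~\eqref{assumption} holds with $d = 1$, because $\Hom^{\bullet}(\cO, \cU) = \Hom^{\bullet}(\cUv, \cO) = 0$. For $E \in \Ku(X)$, the twist of~\eqref{restriction} by $\cO(1)$ shows that the identity of $j^*E(1)$ is a $W$-isomorphism. Lemma~\ref{lemma-compare} applied to this identity gives~\eqref{hyp-commute}. Applied to~\eqref{counit}, it gives a triangle $j^*G(F)[1] \to \tau_Y(F)[1] \to F[2]$, which proves~\eqref{hyp-triangle}.
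\end{proof}

\subsection{The K3 section}
\label{section-K3}
A \emph{quintic del Pezzo threefold} is a smooth threefold of the form $M = \Gr(2,5) \cap \bP^6$. It is cut out by quadrics and satisfies $\Pic(M) = \bZ H$, $H^3 = 5$, and $\omega_M \cong \cO(-2)$. By Orlov's theorem \cite{orlov}, in the form given in \cite[Lemma 2.2]{KP-GM}, there is a full exceptional collection
\begin{equation}
\label{DbM}
\Db(M) = \langle \cO(-1), \cUv(-1), \cO, \cUv \rangle.
\end{equation}

\begin{lemma}
\label{lemma-flag}
Let $X$ be a GM variety of dimension $n \geq 3$, and let $S = X_2 \subset X_3 \subset \dots \subset X_n = X$ be a general flag of linear sections. Then each $X_m$ is a GM variety, and $S$ is a smooth divisor of class $2H$ in a quintic del Pezzo threefold, compatibly with the maps to $\Gr(2,5)$.
\end{lemma}

\begin{proof}
The first claim is Bertini's theorem. The scheme $M_X = \Cone(\Gr(2,5)) \cap \bP^{n+4}$ has pure dimension $n+1$, and it is smooth along $X = M_X \cap Q$ because $X$ is smooth. Its singular locus misses $Q$, so it is finite. As $n \geq 3$, a general $\bP^6 \subset \bP^{n+4}$ avoids this locus and the vertex of the cone. Hence $M_X \cap \bP^6$ is a smooth threefold, and projection from the vertex identifies it with a linear section of $\Gr(2,5)$. The surface $S$ is cut out on it by $Q$.
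\end{proof}

For the rest of this section and in Section~\ref{section-heart}, we fix a quintic del Pezzo threefold $M$ and a smooth divisor $i \colon S \to M$ of class $2H$. Thus $S$ is a K3 surface with $H^2 = 10$.

\begin{proposition}
\label{proposition-involution}
The bundles $\cO$ and $\cUv$ on $S$ are spherical, the functor $\tau_S$ is an autoequivalence of $\Db(S)$, and $\tau_S^2(F) \cong F$ for every $F \in \Db(S)$.
\end{proposition}

\begin{proof}
For $W \in \cB$ we have $\Hom^{\bullet}_M(W,W) = k$, and so $\Hom^{\bullet}_M(W,W(-2)) = k[-3]$ by Serre duality. Hence $\Hom^{\bullet}_S(W,W) = k \oplus k[-2]$, that is, $W$ is spherical on $S$. The twist in a spherical object is an autoequivalence \cite{ST}, so $\tau_S$ is one.

Condition~\eqref{assumption} holds for $S \subset M$ with $d = 2$, since $\Hom^{\bullet}_M(\cO,\cUv(-2))$ is Serre dual to $\Hom^{\bullet}_M(\cUv,\cO) = 0$. Put $P = \rT(i_*F(1))$. Lemma~\ref{lemma-compare} applied to~\eqref{counit} gives a morphism $i^*P \to \rT(F(1))$ with cone $F(-1)[2]$. By part~\eqref{compare-V} of the lemma and the semiorthogonality of~\eqref{DbM}, it is a $W(-1)$-isomorphism for both $W \in \cB$. Its twist
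\begin{equation*}
i^*P(1) \to \rT(F(1))(1)
\end{equation*}
is therefore a $W$-isomorphism for both $W \in \cB$, with cone $F[2]$. Applying the lemma again, we get a morphism $i^*\rT(P(1)) \to \tau_S^2(F)[2]$ with cone $F[2]$.

Finally, $P$ is right orthogonal to $\cB$, so $P(1) \in \langle \cB \rangle$ by~\eqref{DbM}. Thus $\rT(P(1)) = 0$ and $\tau_S^2(F) \cong F$.
\end{proof}

\section{An invariant heart on the K3 section}
\label{section-heart}

This section provides the base of the induction. We keep the surface $S \subset M$ of Section~\ref{section-K3}, and write $\tau = \tau_S$.

\subsection{The main statement}
\label{section-heart-statement}
Let $\cT \subset \Coh(S)$ consist of the sheaves whose nonzero torsion free quotients all have slope $> -4$. Let $\cF$ consist of the torsion free sheaves whose nonzero subsheaves all have slope $\leq -4$. Tilting at the torsion pair $(\cT,\cF)$ gives a bounded t-structure $(\cD^{\leq 0}, \cD^{\geq 0})$ on $\Db(S)$ \cite{HRS}, with
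\begin{equation*}
\cD^{\leq 0} = \{ \, E \mid \cH^0(E) \in \cT \text{ and } \cH^m(E) = 0 \text{ for } m > 0 \, \}.
\end{equation*}
Its heart $\cA_S$ consists of the complexes $E$ with $\cH^{-1}(E) \in \cF$, $\cH^0(E) \in \cT$, and no other cohomology sheaves.

Recall that a \emph{stability function} on an abelian category $\cA$ is a homomorphism $\rK(\cA) \to \bC$ that sends every nonzero object into $\{ \Im z > 0 \} \cup \bR_{<0}$. The homomorphism $Z$ of~\eqref{Z} takes values in $\bZ[\sqrt{-1}]$, because the intersection form of $S$ is even.

\begin{theorem}
\label{theorem-K3}
The pair $(\cA_S, Z)$ has the following properties.
\begin{enumerate}
\item \label{K3-function} $Z$ is a stability function on $\cA_S$.
\item \label{K3-noetherian} $\cA_S$ is noetherian.
\item \label{K3-invariant} $Z \circ \tau = Z$ and $\tau(\cD^{\leq 0}) \subset \cD^{\leq 0}$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of the section. The geometry it needs is contained in one lemma.

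\begin{lemma}
\label{lemma-geometry}
\begin{enumerate}
\item \label{geometry-divisor} There is no divisor $D$ on $S$ with $D^2 \geq 0$ and $0 < D \cdot H \leq 4$.
\item \label{geometry-bundles} We have $\rH^2(S,\cUv) = 0$. For both $W \in \cB$, we have $W \in \cT$ and $W(-1) \in \cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
The threefold $M$ meets every $\bP^3$ in dimension at most $1$. Indeed, $M$ is cut out by quadrics, so a surface in $M \cap \bP^3$ would have degree at most $2$, whereas every surface in $M$ has degree divisible by $5$.

\eqref{geometry-divisor} For such a $D$, Riemann--Roch gives $h^0(\cO(D)) \geq 2$. Some integral component $\Gamma$ of a general member of $|D|$ therefore moves. It has $\Gamma^2 \geq 0$, so $\rH^1(\cO_{\Gamma}) \neq 0$. As $\Gamma$ has degree at most $4$ and is not a rational normal quartic, it lies in a $\bP^3$. By the first paragraph, two general hyperplanes through this $\bP^3$ cut $M$ in a curve $C \supsetneq \Gamma$ of degree $5$. Adjunction gives $\omega_C \cong \cO_C$, and the Koszul complex and Kodaira vanishing give $\rH^0(\cO_C) = k$. By Serre duality on $C$,
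\begin{equation*}
\rH^1(\cO_{\Gamma})^{\vee} \cong \Hom_C(\cO_{\Gamma}, \cO_C).
\end{equation*}
The right side consists of the constants annihilated by the nonzero ideal of $\Gamma$ in $C$. So it vanishes, a contradiction.

\eqref{geometry-bundles} A nonzero section of $\cU \subset \cO^{\oplus 5}$ would be a vector lying in all of the $2$-dimensional subspaces parameterized by $S$. This would put $S$ inside a $\bP^3$. Hence $\rH^0(S,\cU) = 0$, and dually $\rH^2(S,\cUv) = 0$.

The bundles $\cO$ and $\cUv$ are globally generated, so they lie in $\cT$. Clearly $\cO(-1) \in \cF$. Since $\cU$ has slope $-5$, it remains to bound the degree of a saturated rank $1$ subsheaf $\cO(-D) \subset \cU$. The dual map $\cUv \to \cO(D)$ is surjective away from a finite set. So $|D|$ is nonempty and has no fixed component, which gives $D^2 \geq 0$. Also $D \cdot H > 0$, because $\rH^0(S,\cU) = 0$. By~\eqref{geometry-divisor} we get $D \cdot H \geq 5$, so $\cU \in \cF$.
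\end{proof}

\subsection{The stability function}
\label{section-charge}
By the definition of the tilt, $\Im Z(E) \geq 0$ for $E \in \cA_S$. Equality holds exactly when $\cH^0(E)$ has finite length and $\cH^{-1}(E)$ is zero or slope semistable of slope $-4$.

\begin{proof}[Proof of Theorem~\ref{theorem-K3}\eqref{K3-function}]
A skyscraper sheaf has $Z = -1$. Passing to Jordan--H\"older factors, it therefore suffices to show that $Z(F[1]) = \ch_2(F)$ is negative for every torsion free slope stable sheaf $F$ of slope $-4$. Put $r = \rk F$ and $c = c_1(F)$, so that $c \cdot H = -4r$. Since $F$ is simple, Serre duality gives
\begin{equation*}
2 \geq \chi(F,F) = 2r^2 + 2r\ch_2(F) - c^2.
\end{equation*}
The Hodge index theorem gives $c^2 \leq \frac{8}{5}r^2$. Therefore
\begin{equation}
\label{mukai}
2r\ch_2(F) \leq c^2 + 2 - 2r^2 \leq 2 - \tfrac{2}{5}r^2,
\end{equation}
and the integer $\ch_2(F)$ is at most $0$.

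Suppose $\ch_2(F) = 0$. Then~\eqref{mukai} gives $r \leq 2$ and $c^2 \geq 2r^2-2$. If $r = 1$, the divisor $D = -c$ has $D^2 \geq 0$ and $D \cdot H = 4$. If $r = 2$, the divisor $D = H + c$ has $D^2 = c^2 - 6 \geq 0$ and $D \cdot H = 2$. Both contradict Lemma~\ref{lemma-geometry}\eqref{geometry-divisor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-K3}\eqref{K3-noetherian}]
Let $K_1 \subset K_2 \subset \dots \subset E$ be a chain in $\cA_S$. We may discard finitely many terms, and divide the whole chain by a common subobject. The integers $\Im Z(K_m)$ are nondecreasing and bounded, so we may assume they are all $0$. The subsheaves $\cH^{-1}(K_m) \subset \cH^{-1}(E)$ stabilize. After dividing by $\cH^{-1}(K_m)[1]$ for large $m$, we may thus assume that every $K_m$ is a sheaf of finite length. In the exact sequence
\begin{equation*}
0 \to \cH^{-1}(E) \to \cH^{-1}(E/K_m) \to K_m \to \cH^0(E),
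\end{equation*}
the sheaf $\cH^{-1}(E/K_m)$ is torsion free, so it embeds in $\cH^{-1}(E)^{\vee\vee}$. The length of $K_m$ is therefore at most the length of $\cH^{-1}(E)^{\vee\vee}/\cH^{-1}(E)$ plus that of the largest finite length subsheaf of $\cH^0(E)$. Hence the chain stabilizes.
\end{proof}

\begin{remark}
\label{remark-surfaces}
In these two proofs, the threefold $M$ was used only to exclude $\ch_2(F) = 0$. On an arbitrary polarized K3 surface of degree $10$, they show that $\cA_S$ is noetherian and that $Z + \rk$ is a stability function on it, since $(Z + \rk)(F[1]) = \ch_2(F) - r < 0$.
\end{remark}

\subsection{Invariance under rotation}
\label{section-invariance}

\begin{proof}[Proof of Theorem~\ref{theorem-K3}\eqref{K3-invariant}]
There are three steps.

\medskip \noindent
\textbf{Step 1.} \emph{We have $Z \circ \tau = Z$.}
Riemann--Roch on $S$ reads $\chi = \ch_2 + 2\rk$. The bundle $\cUv$ has rank $2$ and determinant $\cO(1)$, and $\chi(\cUv,\cUv) = 2$ by Proposition~\ref{proposition-involution}. Hence $\ch_2(\cUv) = 1$ and $\chi(\cUv) = 5$. Let $E \in \Db(S)$ have $(\rk, \deg, \ch_2) = (r,d,s)$. Then $E(1)$ has invariants $(r, \, d+10r, \, s+d+5r)$, and~\eqref{twist} gives
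\begin{equation*}
[\tau(E)] = a[\cUv] + b[\cO] - [E(1)],
\end{equation*}
where
\begin{equation*}
a = \chi(\cUv,E(1)) = 2s+d+5r \quad \text{and} \quad b = \chi(E(1)) - 5a = s+d+7r-5a.
\end{equation*}
Since $Z(\cUv) = -1 + 18\sqrt{-1}$ and $Z(\cO) = 4\sqrt{-1}$, we find
\begin{align*}
\Re Z(\tau(E)) & = -a + (s+d+5r) = -s, \\
\Im Z(\tau(E)) & = 18a + 4b - (d+14r) = d+4r.
\end{align*}

\medskip \noindent
\textbf{Step 2.} \emph{We have $\tau(\cD^{\leq 0}) \subset \cD^{\leq 1}$ and $\tau(\cD^{\geq 0}) \subset \cD^{\geq -1}$.}
Let $E \in \cD^{\leq 0}$. Then $E(1) \in \cD^{\leq 0}$, because twisting by $\cO(1)$ preserves $\cT$. For $W \in \cB$, Lemma~\ref{lemma-geometry}\eqref{geometry-bundles} gives $W \in \cD^{\leq 0}$ and $W(-1) \in \cD^{\geq 1}$. By Serre duality,
\begin{equation}
\label{vanishing}
\Hom(W,E(1)[m]) \cong \Hom(E,W(-1)[2-m])^{\vee} = 0 \quad \text{for } m \geq 2.
\end{equation}
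Taking $W = \cUv$, we see that $E' = \rT_{\cUv}(E(1))$ is an extension of a sum of objects $\cUv[l]$ with $l \geq 0$ by $E(1)$. In particular, $E' \in \cD^{\leq 0}$. Moreover $\Hom(\cO,E'[m]) = 0$ for $m \geq 2$, by~\eqref{vanishing} for $W = \cO$ and the vanishing of $\rH^2(S,\cUv)$. So $\tau(E)[1] = \rT_{\cO}(E')$ is an extension of a sum of objects $\cO[l]$ with $l \geq 0$ by $E'$, and it lies in $\cD^{\leq 0}$. This is the first inclusion.

For the second, let $E \in \cD^{\geq 0}$ and $K \in \cD^{\leq -2}$. Then $\tau(K) \in \cD^{\leq -1}$, so Proposition~\ref{proposition-involution} gives $\Hom(K,\tau(E)) \cong \Hom(\tau(K),E) = 0$.

\medskip \noindent
\textbf{Step 3.} \emph{We have $\tau(\cD^{\leq 0}) \subset \cD^{\leq 0}$.}
Let $E \in \cD^{\leq 0}$. By Step 2 there is a truncation triangle $K \to \tau(E) \to A[-1]$ with $K \in \cD^{\leq 0}$ and $A \in \cA_S$. Applying $\tau$ and rotating, we get a triangle
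\begin{equation*}
E \to \tau(A)[-1] \to \tau(K)[1].
\end{equation*}
By Step 2, the outer terms lie in $\cD^{\leq 0}$ and the middle term lies in $\cD^{\geq 0}$. Hence $\tau(A)[-1] \in \cA_S$. By Step 1, the object $A \oplus \tau(A)[-1]$ of $\cA_S$ has central charge $0$. Since $Z$ is a stability function, $A = 0$.
\end{proof}

\section{Stability conditions on the Kuznetsov component}
\label{section-stability}

We now lift the heart $\cA_S$ along the flag of Lemma~\ref{lemma-flag}, and deduce the theorems of the introduction.

\subsection{Stability conditions}
We use the same definition as \cite{PPZ}. Let $\cD$ be a triangulated category, and let $v \colon \rK(\cD) \to \Lambda$ be a surjection onto a lattice of finite rank.

\begin{definition}
A \emph{Bridgeland stability condition} on $\cD$ with respect to $\Lambda$ consists of the heart $\cA$ of a bounded t-structure and a homomorphism $Z \colon \Lambda \to \bC$ such that:
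\begin{enumerate}
\item $Z \circ v$ is a stability function on $\cA$.
\item Every object of $\cA$ has a Harder--Narasimhan filtration for the phase $\frac{1}{\pi}\arg Z \in (0,1]$.
\item (Support property) Some quadratic form on $\Lambda \otimes \bR$ is negative definite on $\ker Z$ and nonnegative on the classes of semistable objects.
\end{enumerate}
\end{definition}

The following criterion is standard.

\begin{lemma}
\label{lemma-discrete}
Let $\cA \subset \cD$ be a noetherian heart of a bounded t-structure, and let $Z$ be a stability function on $\cA$ with values in $\bZ[\sqrt{-1}]$. Then $(\cA,Z)$ is a Bridgeland stability condition with respect to $\Lambda = Z(\rK(\cD))$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.4]{bridgeland}, Harder--Narasimhan filtrations exist if there is no infinite chain of quotients with strictly decreasing phases, and no infinite descending chain of subobjects with strictly increasing phases. Chains of the first kind are excluded because $\cA$ is noetherian. In a chain $E_1 \supset E_2 \supset \cdots$ of the second kind, the nonnegative integers $\Im Z(E_m)$ are eventually constant. Then $E_m/E_{m+1}$ has phase $1$, so the phase of $E_{m+1}$ is at most that of $E_m$, a contradiction. Finally, $Z$ is injective on $\Lambda \otimes \bR$, so the zero form gives the support property.
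\end{proof}

\subsection{The induction step}

\begin{definition}
\label{definition-good}
Let $X$ be a GM variety. A bounded t-structure $(\cD^{\leq 0}, \cD^{\geq 0})$ on $\Ku(X)$ is \emph{good} if:
\begin{enumerate}
\item \label{good-tau} $\tau_X(\cD^{\leq 0}) \subset \cD^{\leq 0}$.
\item \label{good-amplitude} There is an integer $c \geq 0$ such that $\cH^m(E) = 0$ for all $E$ in the heart and all $|m| > c$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{proposition-lift}
Let $X$ be a GM variety of dimension $n \geq 3$, and let $j \colon Y \to X$ be a smooth hyperplane section. If $(\cD^{\leq 0}, \cD^{\geq 0})$ is a good t-structure on $\Ku(Y)$, then
\begin{equation*}
\cC^{\leq 0} = \{ \, E \in \Ku(X) \mid j^*E \in \cD^{\leq 0} \, \}, \qquad
\cC^{\geq 0} = \{ \, E \in \Ku(X) \mid j^*E \in \cD^{\geq 0} \, \}
\end{equation*}
is a good t-structure on $\Ku(X)$.
\end{proposition}

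We first show that an object of $\Ku(X)$ has cohomology sheaves only near the degrees where its restriction does.

\begin{lemma}
\label{lemma-gap}
Let $E \in \Ku(X)$ and $m \in \bZ$. If $\cH^q(j^*E) = 0$ for all $q$ with $|q-m| \leq n$, then $\cH^m(E) = 0$. In particular, $j^*E = 0$ implies $E = 0$.
\end{lemma}

\begin{proof}
For $|q-m| \leq n$, the triangle~\eqref{restriction} shows that multiplication by the equation of $Y$ maps $\cH^q(E)(-1)$ onto $\cH^q(E)$. By Nakayama's lemma, the support of $\cH^q(E)$ misses the ample divisor $Y$, so it is finite. Since $E$ is right orthogonal to $\cO$, the spectral sequence
\begin{equation*}
\rH^p(X,\cH^q(E)) \Longrightarrow \rH^{p+q}(X,E)
\end{equation*}
converges to zero. No differential enters the term $\rH^0(X,\cH^m(E))$. Those leaving it land in subquotients of $\rH^p(X,\cH^{m-p+1}(E))$ with $2 \leq p \leq n$, and these groups vanish because the supports are finite. Hence $\rH^0(X,\cH^m(E)) = 0$. As $\cH^m(E)$ has finite support, it is zero.
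\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition-lift}]
Let $\cA$ be the given heart in $\Ku(Y)$, let $c$ be its constant from Definition~\ref{definition-good}, and put $e = c+n$. For $E \in \Ku(X)$, the object $j^*E$ is an iterated extension of the objects $\cH^q_{\cA}(j^*E)[-q]$, whose cohomology sheaves lie in degrees $[q-c,q+c]$. So Lemma~\ref{lemma-gap} gives
\begin{equation}
\label{gap}
\cH^q_{\cA}(j^*E) = 0 \text{ whenever } |q-m| \leq e \quad \Longrightarrow \quad \cH^m(E) = 0.
\end{equation}
By parts~\eqref{hyp-triangle} and~\eqref{hyp-adjoint} of Proposition~\ref{proposition-hyperplane} and the assumption on $\tau_Y$, we also have
\begin{equation}
\label{G-exact}
G(\cD^{\leq a}) \subset \cC^{\leq a} \text{ for all } a, \qquad \Hom(G(\cD^{\leq 0}), \cC^{\geq 1}) = 0.
\end{equation}

\medskip \noindent
\textbf{Step 1.} \emph{For every $E \in \Ku(X)$ and $N \geq 0$, there is a triangle $P_N \to E \to E_N$ in $\Ku(X)$ with}
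\begin{equation*}
P_N \in \cC^{\leq 0}, \qquad \Hom(P_N,\cC^{\geq 1}) = 0, \qquad \cH^q_{\cA}(j^*E_N) = 0 \text{ for } -N < q \leq 0.
\end{equation*}
Put $E_0 = E$. Given $E_N$, let $F_N \to j^*E_N$ be its truncation with $F_N \in \cD^{\leq 0}$, and let $E_{N+1}$ be the cone of the adjoint morphism $G(F_N) \to E_N$. By the octahedral axiom, the fiber $P_N$ of $E \to E_N$ is an iterated extension of $G(F_0), \dots, G(F_{N-1})$. The two claims about $P_N$ thus follow from~\eqref{G-exact}.

We prove the claim about $E_N$ by induction; it is empty for $N = 0$. If it holds for $N$, then $F_N \in \cD^{\leq -N}$, and so $j^*G(F_N) \in \cD^{\leq -N}$. The truncation map factors through the unit of the adjunction as $F_N \to j^*G(F_N) \to j^*E_N$. Hence the second arrow is surjective on $\cH^q_{\cA}$ for $q \leq 0$. For these $q$, the long exact sequence embeds $\cH^q_{\cA}(j^*E_{N+1})$ in $\cH^{q+1}_{\cA}(j^*G(F_N))$, which vanishes when $q > -N-1$.

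\medskip \noindent
\textbf{Step 2.} \emph{If $E \in \cC^{\leq 0}$ and $K \in \cC^{\geq 1}$, then $\Hom(E,K) = 0$.}
Here $E_N \in \cC^{\leq 0}$, and therefore $E_N \in \cC^{\leq -N}$. By~\eqref{gap}, the cohomology sheaves of $E_N$ lie in degrees $\leq e-N$. Since $K$ is a bounded complex, $\Hom(E_N,K) = 0$ for large $N$. Together with $\Hom(P_N,K) = 0$, this gives the claim.

\medskip \noindent
\textbf{Step 3.} \emph{Every $E \in \Ku(X)$ has a morphism to an object of $\cC^{\geq 1}$ with fiber in $\cC^{\leq 0}$.}
Take $N = 3e$. By~\eqref{gap}, we have $\cH^m(E_N) = 0$ for $-2e < m \leq -e$. Consider the truncation triangle $E' \to E_N \to E''$ for the standard t-structure on $\Db(X)$, with $E'$ in degrees $\leq -2e$ and $E''$ in degrees $\geq 1-e$. On the smooth variety $X$, the groups $\Ext^p$ between coherent sheaves vanish for $p > n$. As $e \geq n$, this gives $\Hom(E'',E'[1]) = 0$. Thus
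\begin{equation*}
E_N \cong E' \oplus E'',
\end{equation*}
and in particular $E'$ and $E''$ lie in $\Ku(X)$.

The cohomology sheaves of $j^*E'$ lie in degrees $\leq -2e$, while those of any object of $\cD^{\geq 1}$ lie in degrees $\geq 1-c$. So $\Hom(j^*E',\cD^{\geq 1}) = 0$, which means that $E' \in \cC^{\leq 0}$.

Similarly, the cohomology sheaves of $j^*E''$ lie in degrees $\geq -e$, while those of any object of $\cD^{\leq -N}$ lie in degrees $\leq c-3e < -e$. So $j^*E'' \in \cD^{\geq 1-N}$. Being a summand of $j^*E_N$, this object has $\cH^q_{\cA} = 0$ for $-N < q \leq 0$. Hence $E'' \in \cC^{\geq 1}$.

The fiber of the composition $E \to E_N \to E''$ is an extension of $E'$ by $P_N$, so it lies in $\cC^{\leq 0}$.

\medskip
Steps 2 and 3 show that $(\cC^{\leq 0},\cC^{\geq 0})$ is a t-structure. It is bounded because the one on $\Ku(Y)$ is. It satisfies Definition~\ref{definition-good}\eqref{good-tau} by Proposition~\ref{proposition-hyperplane}\eqref{hyp-commute}, and Definition~\ref{definition-good}\eqref{good-amplitude}, with constant $e$, by~\eqref{gap}.
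\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{theorem-explicit}]
Take a flag $S = X_2 \subset \dots \subset X_n = X$ as in Lemma~\ref{lemma-flag}. By Theorem~\ref{theorem-K3}\eqref{K3-invariant}, the t-structure on $\Ku(S) = \Db(S)$ with heart $\cA_S$ is good, with $c = 1$. Applying Proposition~\ref{proposition-lift} $n-2$ times, we find that $\cA_X$ is the heart of a bounded t-structure on $\Ku(X)$.

The restriction functor $\cA_X \to \cA_S$ is exact, and by Lemma~\ref{lemma-gap} it sends nonzero objects to nonzero objects. In particular, it preserves strict inclusions. Parts~\eqref{K3-function} and~\eqref{K3-noetherian} of Theorem~\ref{theorem-K3} now show that $Z_X$ is a stability function on $\cA_X$ and that $\cA_X$ is noetherian. Since $Z_X$ takes values in $\bZ[\sqrt{-1}]$, Lemma~\ref{lemma-discrete} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
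For $n \geq 3$ this is Theorem~\ref{theorem-explicit}. The case $n = 2$, which is due to Bridgeland \cite{bridgeland-K3}, follows from Remark~\ref{remark-surfaces} and Lemma~\ref{lemma-discrete}.
\end{proof}

\subsection{The full support property}
This last subsection is not needed for Theorem~\ref{main-theorem}. We take $k = \bC$ and $n \geq 3$, and use two more facts about $X$. First, the subring $R \subset \rH^{\mathrm{even}}(X,\bR)$ pulled back from $\Gr(2,5)$ has dimension $2n-2$, and it contains $\rH^{2p}(X,\bR)$ whenever $2p \neq n$ \cite[Section 3]{DK}. Second, if $n$ is even, the Serre functor of $\Ku(X)$ is $[2]$ \cite[Proposition 2.6]{KP-GM}.

\begin{proposition}
\label{proposition-full}
Over $\bC$, the stability condition of Theorem~\ref{theorem-explicit} has the support property with respect to the image $\Lambda_X$ of $\ch \colon \rK(\Ku(X)) \to \rH^*(X,\bQ)$, and with respect to the numerical Grothendieck group of $\Ku(X)$.
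\end{proposition}

\begin{proof}
By Proposition~\ref{proposition-hyperplane}\eqref{hyp-commute} and Theorem~\ref{theorem-K3}\eqref{K3-invariant}, the central charge on each $\Ku(X_m)$ is invariant under rotation. So $Z_{X_{m+1}} \circ G = 2Z_{X_m}$, by Proposition~\ref{proposition-hyperplane}\eqref{hyp-triangle}. Since $Z$ takes the values $-1$ and $4\sqrt{-1}$ on $S$, the image of $Z_X$ spans $\bC$ over $\bR$.

Consider the following $2n-2$ linear forms on $\rH^{\mathrm{even}}(X,\bR)$: the real and imaginary parts of $Z_X$, and the forms $\chi(V,-)$ for $V$ in the collection~\eqref{collection}. The forms $\chi(V,-)$ are independent and vanish on $\Lambda_X$, while $\Re Z_X$ and $\Im Z_X$ are independent on $\Lambda_X$. So all $2n-2$ forms are independent. The Todd class of $X$ lies in $R$, because $X$ is a complete intersection in the punctured cone. Each of the forms is therefore the Poincar\'e pairing with an element of $R$, and by counting dimensions their common kernel is $R^{\perp}$.

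By the first fact above, $R^{\perp}$ is concentrated in degree $n$. It is stable under multiplication by $H$, so it consists of primitive classes. If $n$ is odd, then $R^{\perp} = 0$, so $Z_X$ is injective on $\Lambda_X \otimes \bR$. If $n$ is even, a nonzero element $v \in \Lambda_X \otimes \bR$ with $Z_X(v) = 0$ is a real primitive class of type $(\frac{n}{2},\frac{n}{2})$, and the Hodge--Riemann relations give
\begin{equation*}
\chi(v,v) = (-1)^{n/2} \int_X v^2 > 0.
\end{equation*}
So the form $2|Z_X(v)|^2 - \chi(v,v)$ is negative definite on $\ker Z_X$. It is nonnegative on the class of a stable object $E$, because $|Z_X(E)| \geq 1$ and, by Serre duality in $\Ku(X)$, $\chi(E,E) \leq 2$.

Fix a Euclidean norm on $\Lambda_X \otimes \bR$. In both cases, compactness of the unit sphere gives a constant $C$ with $\|\ch(E)\| \leq C|Z_X(E)|$ for all stable $E$. As $Z_X$ has discrete image, a semistable object has a finite filtration with stable factors of the same phase, so it satisfies the same bound. Thus $C^2|Z_X(v)|^2 - \|v\|^2$ gives the support property for $\Lambda_X$.

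The numerical Grothendieck group of $\Ku(X)$ is a quotient of $\Lambda_X$. The charge $Z_X(E)$ is determined by the Hilbert polynomial of $E$, so it factors through this quotient, and the same bound holds there for the quotient norm.
\end{proof}

\end{document}
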